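\documentclass[12pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\area}{area}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fp}{\mathfrak{p}}

\begin{document}
\title[Symbolic Rees algebras of random monomial curves]{Symbolic Rees algebras \\ of random space monomial curves}
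\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The symbolic Rees algebra of the curve $(t^a,t^b,t^c)$ is finitely generated exactly when the blow-up of $\PP(a,b,c)$ at a general point is a Mori dream space. We show that over $\CC$ neither answer is generic: finite generation holds for more than $69\%$ of the triples $(a,b,c)$ and fails for more than $12\%$. Among blow-ups with a negative curve of genus at most any given bound, both cases have a natural density. A positive proportion of the blow-ups have no such curve, and in particular no rational negative curve. The proofs use the equidistribution of rational points on expanding horospheres.
\end{abstract}
\maketitle

\section{Introduction}
By a \emph{triple} we mean three positive integers $(a,b,c)$ with $\gcd(a,b,c)=1$. Grade $S=\CC[x_1,x_2,x_3]$ by the weights $a,b,c$, and let $\fp\subset S$ be the ideal of the curve $t\mapsto(t^a,t^b,t^c)$. We call the triple \emph{Noetherian} if the \emph{symbolic Rees algebra}
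\[
    \bigoplus_{m\geq0}\fp^{(m)}
\]
is finitely generated. The \emph{density} of a set of triples is the limit, as $T\to\infty$, of its proportion among the triples in $[1,T]^3$. Lower and upper densities are defined in the same way.

We ask whether a typical triple is Noetherian.

Cowsik \cite{Cow} asked whether symbolic Rees algebras of primes in regular rings are always finitely generated. Roberts \cite{Rob} showed that they are not. The first counterexamples among space monomial curves are the following.
\begin{theorem}[\cite{GNW}]\label{thm:GNW}
If $n\geq4$ and $3\nmid n$, then the triple $(7n-3,\,5n^2-2n,\,8n-3)$ is not Noetherian.
\end{theorem}

Our first result says that such triples are not exceptional, although they are in the minority.
\begin{theorem}\label{thm:proportions}
The Noetherian triples have lower density greater than $0.69$. The non-Noetherian triples have lower density at least
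\[
    \frac{9}{\pi^2}\left(2-2\log2-(\log2)^2\right)=0.1215\ldots
\]
\end{theorem}

Let $X$ be the blow-up of $\PP(a,b,c)$ at the unit of its torus. Apart from the exceptional curve, $X$ contains at most one irreducible curve of negative self-intersection. When it exists we call it the \emph{negative curve} of the triple. By its genus we mean its geometric genus. Our main result is the following.
\begin{theorem}\label{thm:densities}
Let $G\geq0$. Each of the following sets has a density, and all three densities are positive.
\begin{enumerate}
    \item[1.] The Noetherian triples with a negative curve of genus at most $G$.
    \item[2.] The non-Noetherian triples with a negative curve of genus at most $G$.
    \item[3.] The triples with no negative curve of genus at most $G$.
\end{enumerate}
The third density is at most $1-9/\pi^2$.
\end{theorem}

The usual way of producing a negative curve is to find integers $d\geq0$ and $m\geq1$ with
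\begin{equation}\label{eq:count}
    d<m\sqrt{abc},\qquad \dim S_d>m(m+1)/2.
\end{equation}
Kurano and Matsuoka \cite{KM} studied numerical conditions of this kind, and found by computer some triples for which they fail. We show that failure has positive probability.
\begin{theorem}\label{thm:count}
The triples for which \eqref{eq:count} has a solution have a density. It is at least $9/\pi^2$ and strictly less than $1$.
\end{theorem}

\begin{remark}
We do not prove that the set of all Noetherian triples has a density. By Theorem~\ref{thm:densities}, its upper and lower densities differ by at most $1-9/\pi^2<0.089$. They are equal if the upper density of Noetherian triples in the third set tends to $0$ as $G\to\infty$.
\end{remark}

\subsection*{Motivations}
Cutkosky \cite{Cut} translated the problem into the geometry of $X$, and proved finite generation when $(a+b+c)^2>abc$. This condition defines a set of density zero. Castravet and Tevelev \cite{CT} deduced from Theorem~\ref{thm:GNW} that $\overline{M}_{0,n}$ is not a Mori dream space for large $n$. Gonz\'alez and Karu \cite{GK} then found a criterion that produces thousands of non-Noetherian triples with entries at most $100$. Inagawa and Kurano \cite{IK} gave a necessary and sufficient condition for finite generation when the negative curve is a binomial. Gonz\'alez-Anaya, Gonz\'alez and Karu \cite{GGK1,GGK2} constructed negative curves of higher multiplicity, some of positive genus. In \cite{GGK3} they found toric surfaces of Picard number one whose blow-ups have no negative curve.

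These works give criteria and families of examples. Since no classification of the Noetherian triples is known, it is natural to ask how often each behaviour occurs. Theorem~\ref{thm:densities} covers negative curves of all multiplicities without classifying them.

\subsection*{Idea of the proof}
A triple determines a unimodular lattice in the plane, which we call its shape. By the work of Schmidt \cite{Sch} and Marklof \cite{Mar}, shapes equidistribute in $\SL_2(\RR)/\SL_2(\ZZ)$. It is therefore enough to show that the properties in question are locally constant outside a closed null set of shapes.

There are two difficulties. First, nearby shapes give toric surfaces whose singularities are arbitrarily complicated. We show that the obstruction to finite generation nevertheless lies in the Picard group of one fixed nonreduced curve. Second, infinitely many negative curves may occur near a given shape. We use an inequality of Corvaja and Zannier to show that, in bounded genus, this happens only on a null set.

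\subsection*{Remark}
The decomposition of a space of triangles into regions with a common negative curve, and the name ``diamond'' for these regions, come from \cite{GGK1,GGK2}. Lemma~\ref{lem:criterion} adapts Artin's contractibility argument \cite{Art} and the notion of cohomological cycle \cite{Rei}. Lemma~\ref{lem:GK} is the simplest case of the criterion of \cite{GK}, and the column counts in Lemma~\ref{lem:columns} are of the kind used in \cite{GK,IK}. We include proofs of these three lemmas.

\section{Background}

\subsection{Shapes}
Let $\cG$ be the set of triples $\ell=(\ell_1,\ell_2,\ell_3)$ of linear forms on $\RR^2$ such that
\[
    \ell_1+\ell_2+\ell_3=0,\qquad\det(\ell_1,\ell_2)=1.
\]
We identify $\cG$ with $\SL_2(\RR)$. The quotient $\cL\coloneqq\cG/\SL_2(\ZZ)$ is the space of unimodular lattices, and $\mu$ denotes its invariant probability measure.

We say that $\ell$ is \emph{rational} if every $\ell_i$ vanishes on some nonzero integer vector, and \emph{totally irrational} if none of them does. Rational points are dense in $\cG$, and almost every point is totally irrational.

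Given a triple, consider the lattice
\[
    M=\{u\in\ZZ^3:au_1+bu_2+cu_3=0\}.
\]
Its projection to the first two coordinates has index $c$ in $\ZZ^2$. Hence, in a suitably oriented basis of $M$, the forms $(au_1,bu_2,cu_3)/\sqrt{abc}$ define a rational point of $\cG$. Its image in $\cL$ is the \emph{shape} of the triple.

\subsection{Equidistribution}
The next theorem follows from the equidistribution of rational points on expanding horospheres in $\SL_3(\RR)/\SL_3(\ZZ)$.
\begin{theorem}[\cite{Mar}, \cite{MS}; see also \cite{Sch}]
Let $(a,b,c)$ be uniformly distributed among the triples in $[1,T]^3$. As $T\to\infty$, the pair
\[
    \Bigl(\tfrac1T(a,b,c),\ c^{-1/2}\{u\in\ZZ^2:au_1+bu_2\equiv0\bmod c\}\Bigr)
\]
converges in law to the product of Lebesgue measure on $[0,1]^3$ and $\mu$.
\end{theorem}
The shape is the image of this lattice under the diagonal matrix with entries $\sqrt{a/b}$ and $\sqrt{b/a}$. Since $\mu$ is invariant, the shape converges in law to $\mu$.
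\begin{corollary}\label{cor:equi}
Let $O\subset\cL$ be open. The triples with shape in $O$ have lower density at least $\mu(O)$. If $\mu(\partial O)=0$, they have density $\mu(O)$.
\end{corollary}

\subsection{Blow-ups}
For a compact set $P\subset\RR^2$, put
\[
    w_\ell(P)\coloneqq-\sum_{i=1}^3\min_P\ell_i.
\]
The triangle $\Delta_\ell\coloneqq\{\ell_1\geq0,\ \ell_2\geq0,\ \ell_3\geq-1\}$ has area $1/2$. The \emph{circumscribed triangle} of $P$, defined by $\ell_i\geq\min_P\ell_i$, is a translate of $w_\ell(P)\Delta_\ell$. For a nonzero Laurent polynomial $f(x,y)$ with Newton polygon $P$, we write $w_\ell(f)=w_\ell(P)$. We write $m(f)$ for its multiplicity at $e=(1,1)$. Both quantities are additive under products.

For rational $\ell$, let $X_\ell$ be the blow-up at $e$ of the complete toric surface with rays $\RR_{\geq0}\ell_i$. If $\ell$ comes from a triple, this is the surface $X$ of the introduction. Let $E$ be the exceptional curve and $H$ the real divisor class of $\Delta_\ell$. Then $H^2=1$, $E^2=-1$ and $H\cdot E=0$. The strict transform of the closure of $\{f=0\}$ has class $w_\ell(f)H-m(f)E$. Consequently,
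\begin{equation}\label{eq:bezout}
    w_\ell(f)\,w_\ell(\varphi)\geq m(f)\,m(\varphi)
\end{equation}
whenever $f$ and $\varphi$ are coprime. An irreducible $f$ defines a negative curve exactly when $w_\ell(f)<m(f)$.

\begin{theorem}[\cite{Cut}]\label{thm:cutkosky}
A triple with a negative curve $C$ is Noetherian if and only if $X$ contains a curve disjoint from $C$.
\end{theorem}
This is usually stated for pairwise coprime weights, and the general case follows. Indeed, if $h=\gcd(b,c)$, then $(a,b,c)$ and $(a,b/h,c/h)$ have the same shape. The symbolic Rees algebra of the first triple is obtained from that of the second by adjoining an $h$-th root of $x_1$, and is free of rank $h$ over it.

When $X_\ell$ has a negative curve and a curve disjoint from it, we say that $\ell$ is \emph{split}.

\subsection{Diamonds}
The \emph{diamond} of an irreducible Laurent polynomial $f$, considered up to units, is the open set
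\[
    U_f\coloneqq\{\ell\in\cG:w_\ell(f)<m(f)\}.
\]
By \eqref{eq:bezout} and the density of rational points, the diamonds of distinct curves are disjoint.

\subsection{Points of high multiplicity}
\begin{theorem}[{\cite[Corollary~2.3]{CZ}}]\label{thm:CZ}
Let $x,y$ be multiplicatively independent nonconstant rational functions on a smooth projective complex curve of genus $g$. Let $\Xi$ be a finite set containing their zeros and poles. Then
\[
    \Bigl(\sum_{v\notin\Xi}\min\{v(1-x),v(1-y)\}\Bigr)^3\leq54\,\deg(x)\deg(y)\,(2g-2+\#\Xi).
\]
\end{theorem}

\section{Stability}
In this section we describe the split points of a diamond.
\begin{proposition}\label{prop:stability}
Every totally irrational $\ell^0\in U_f$ has a connected open neighbourhood $V\subset U_f$ with the following property. There is a real analytic map from $V$ to a vector space such that a rational $\ell\in V$ is split if and only if this map vanishes at $\ell$.
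\end{proposition}
The zero set of such a map is either $V$ or a closed null subset of $V$. This gives the following.
\begin{corollary}\label{cor:stability}
Almost every point of $U_f$ has a neighbourhood in which either all rational points are split or none is.
\end{corollary}

Throughout the section, $P$ is the Newton polygon of $f$, and we write $m=m(f)$ and $w=w_\ell(f)$. The letter $C$ denotes the strict transform of $\{f=0\}$ on any of the surfaces considered.

\subsection{Two-forms}
For rational $\ell\in U_f$, let $\Omega_\ell$ be the space of rational $2$-forms that have no pole along any curve of $X_\ell$ other than $C$. Such a form can be written as
\begin{equation}\label{eq:form}
    \frac{\varphi}{f^n}\,\frac{dx\wedge dy}{xy}
\end{equation}
with $n\geq0$ and $\varphi$ a Laurent polynomial. Let $Q$ be the Newton polygon of $\varphi$. The order of \eqref{eq:form} along the toric divisor of a primitive integral linear form $\nu$ is $\min_Q\nu-n\min_P\nu-1$. Its order along $E$ is $m(\varphi)-nm+1$. So \eqref{eq:form} belongs to $\Omega_\ell$ if and only if
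\begin{equation}\label{eq:regular}
    \min_Q\ell_i>n\min_P\ell_i\quad(i=1,2,3),\qquad m(\varphi)\geq nm-1.
\end{equation}
For a nonzero form this gives $0\leq w_\ell(\varphi)<nw$. Hence $n\geq1$, and we can choose the representation \eqref{eq:form} with $f\nmid\varphi$. Then \eqref{eq:bezout} yields $nw^2>(nm-1)m$, that is,
\begin{equation}\label{eq:pole}
    n<\frac{m}{m^2-w^2}.
\end{equation}

\subsection{A criterion}
Let $\tilde X\to X_\ell$ be a resolution obtained by subdividing the fan. Let $Z\subset\tilde X$ be the union of $C$ and the contracted curves, and let $D$ be the pull-back of $H-(w/m)E$. The class $wD$ is rational, since $wH$ and $w^2=(wH)^2$ are. It has degree zero on every component of $Z$.
\begin{lemma}\label{lem:criterion}
Let $W\geq0$ be a divisor supported in $Z$ such that $\Omega_\ell\subset H^0(K_{\tilde X}+W)$. Then $\ell$ is split if and only if $wD$ restricts to zero in $\Pic(W)\otimes\QQ$. In particular, $\ell$ is split if $\Omega_\ell=0$.
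\end{lemma}
\begin{proof}
A curve in $X_\ell$ disjoint from $C$ has class proportional to $H-(w/m)E$. A Cartier multiple of it is trivial near $C$ and near each torus-fixed point, so its pull-back is trivial on $W$. Numerical and linear equivalence agree on the smooth rational surface $\tilde X$. This proves one implication.

For the converse, note that the nef cone of $X_\ell$ is spanned by $H$ and $H-(w/m)E$. Thus $H-(w/m)E-\epsilon C$ is ample for small $\epsilon>0$. Pull it back, subtract a small combination of the contracted curves to get an ample class, and take a large multiple. We obtain a line bundle $L$, whose class is a positive multiple of $D$, and a divisor $Z'\geq W$ with support $Z$, such that
\[
    L|_W\simeq\cO_W,\qquad H^1(L(-Z'))=0.
\]

Since $H^1(\cO_{\tilde X})=H^2(\cO_{\tilde X})=0$, Serre duality gives $H^1(\cO_F)\simeq H^0(K_{\tilde X}+F)^*$ for every effective divisor $F$. By hypothesis,
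\[
    \Omega_\ell\subset H^0(K_{\tilde X}+W)\subset H^0(K_{\tilde X}+Z')\subset\Omega_\ell.
\]
So the surjection $H^1(\cO_{Z'})\to H^1(\cO_W)$ is an isomorphism. The map $H^1(Z',\ZZ)\to H^1(W,\ZZ)$ is onto, as it is for any subcurve of a projective curve.

By the exponential sequence, the line bundles on $F$ of degree zero on every component form the group $H^1(\cO_F)/H^1(F,\ZZ)$. Restriction from $Z'$ to $W$ is therefore injective on such bundles, and $L|_{Z'}$ is trivial. A nowhere vanishing section of $L|_{Z'}$ extends to $\tilde X$, because $H^1(L(-Z'))=0$. The zero divisor of the extension is nonempty and disjoint from $Z$. Its image in $X_\ell$ is disjoint from $C$.

For the last assertion, take $W=0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:stability}]
Each $\ell_i^0$ attains its minimum on $P$ at a single vertex $v_i$. Choose $V$ so small that the same holds for all $\ell\in V$, and that the right side of \eqref{eq:pole} is bounded on $V$ by an integer $n_0$. Every form in $\Omega_\ell$ can then be written as \eqref{eq:form} with $n=n_0$. Consider the finite set
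\[
    I=\{u\in\ZZ^2:\ell_i(u-n_0v_i)>0\text{ for }i=1,2,3\}.
\]
It stays in a bounded region as $\ell$ varies near $\ell^0$, and $\ell_i^0(u-n_0v_i)\neq0$ unless $u=n_0v_i$. After shrinking $V$, the set $I$ does not depend on $\ell\in V$. By \eqref{eq:regular}, the space $\Omega_\ell$ is the same space $\Omega$ for all rational $\ell\in V$.

Choose a smooth complete fan $\Sigma$. Each $\ell_i^0$ lies in the interior of a two-dimensional cone $\sigma_i$. We take $\Sigma$ so fine that both primitive generators $\nu$ of $\sigma_i$ attain their minimum on $P$ only at $v_i$, and satisfy $\nu(u-n_0v_i)>0$ for all $u\in I$. Shrink $V$ again so that it is connected and $\ell_i$ lies in the interior of $\sigma_i$ for all $\ell\in V$.

Let $X'$ be the blow-up at $e$ of the toric surface of $\Sigma$, with boundary curves $B_\nu$. The forms in $\Omega$ have no pole along $B_\nu$ when $\nu$ is a generator of some $\sigma_i$. So there is a divisor $W\geq0$, supported on $C$ and the remaining boundary curves, with $\Omega\subset H^0(K_{X'}+W)$. Let $o_i$ be the fixed point of $\sigma_i$. The local equation of $C$ at $o_i$ has a nonzero constant term, coming from $v_i$. Hence $W$ avoids $o_1,o_2,o_3$.

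Now let $\ell\in V$ be rational. Subdivide the cones $\sigma_i$ into smooth cones so that the $\ell_i$ span rays. The resulting surface $\tilde X$ is a resolution of $X_\ell$. The map $\tilde X\to X'$ is an isomorphism away from the points $o_i$, and the forms in $\Omega$ are regular near these points. Thus Lemma~\ref{lem:criterion} applies to the scheme $W$, which does not depend on $\ell$.

The push-forward of $D$ to $X'$ is
\[
    D'(\ell)=-\sum_\nu\Bigl(\min_{\Delta_\ell}\nu\Bigr)B_\nu-\frac{w_\ell(f)}{m}\,E\ \in\Pic(X')\otimes\RR.
\]
This expression is real analytic on $V$, because no $\ell_i$ crosses a ray of $\Sigma$. Let $N$ be the real span of the kernel of $\Pic(X')\otimes\QQ\to\Pic(W)\otimes\QQ$. For rational $\ell$ the class $wD'(\ell)$ is rational, so by Lemma~\ref{lem:criterion} the point $\ell$ is split if and only if $D'(\ell)\in N$. The required map is $\ell\mapsto D'(\ell)\bmod N$.
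\end{proof}

\section{Finiteness}
For a lattice polygon $P$, considered up to translation, and an integer $m\geq1$, put
\[
    U_{P,m}\coloneqq\{\ell\in\cG:w_\ell(P)<m\}.
\]
We allow $P$ to be a segment. Let $\beta(P)$ be the lattice perimeter of $P$, which for a segment is twice its lattice length. We consider two families of pairs $(P,m)$.
\begin{itemize}
    \item The family $\cF_G$ consists of the Newton polygons and multiplicities at $e$ of the irreducible curves through $e$ of genus at most $G$.
    \item The family $\cF_*$ consists of the pairs with $\#(P\cap\ZZ^2)>m(m+1)/2$.
\end{itemize}
Let $U_G$ and $U_*$ be the corresponding unions of the sets $U_{P,m}$. They are open and $\SL_2(\ZZ)$-invariant.

A triple has a negative curve of genus at most $G$ exactly when its shape lies in the image of $U_G$. Similarly, \eqref{eq:count} is solvable exactly when the shape lies in the image of $U_*$. Indeed, the exponents of the monomials of degree $d$ form, after translation into $M$, a set $P$ with $w_\ell(P)\leq d/\sqrt{abc}$. Conversely, a finite set $P\subset M$ can be translated in $\ZZ^3$ so that each coordinate has minimum zero. It then consists of exponents of degree $w_\ell(P)\sqrt{abc}$.

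\begin{proposition}\label{prop:finite}
Let $\cF$ be $\cF_G$ or $\cF_*$. Every totally irrational point has a neighbourhood that meets $U_{P,m}$ for only finitely many $(P,m)\in\cF$.
\end{proposition}

\begin{proposition}\label{prop:gap}
Each of $U_G$ and $U_*$ has a null boundary and is not dense in $\cG$.
\end{proposition}

We begin with a lemma on polygons.
\begin{lemma}\label{lem:polygons}
Let $\ell^j\to\ell^0$ in $\cG$, let $m_j\to\infty$, and let $P_j$ be lattice polygons such that
\[
    w_{\ell^j}(P_j)<m_j,\qquad2\area(P_j)\geq m_j^2-O(m_j),\qquad\beta(P_j)\geq\kappa m_j
\]
for some $\kappa>0$. Then $\ell^0$ is not totally irrational.
\end{lemma}
\begin{proof}
A translate of $P_j/m_j$ lies in $\Delta_{\ell^j}$, and its area tends to $1/2$. These translates therefore converge to $\Delta_{\ell^0}$ in the Hausdorff topology. Their Euclidean perimeters are bounded by a constant $A$.

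The edges of $P_j$ whose primitive direction vector has length greater than $2A/\kappa$ contribute at most $\kappa m_j/2$ to $\beta(P_j)$. Only finitely many directions remain. So, along a subsequence, $P_j/m_j$ has an edge in a fixed rational direction whose length is bounded below. In the limit we get a segment of rational direction in the boundary of $\Delta_{\ell^0}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:finite}]
Suppose that the statement fails at $\ell^0$. Then there are distinct pairs $(P_j,m_j)\in\cF$ and points $\ell^j\to\ell^0$ with $w_{\ell^j}(P_j)<m_j$. The diameter of $P_j$ is $O(m_j)$, and hence $m_j\to\infty$. It suffices to verify the last two hypotheses of Lemma~\ref{lem:polygons}. We drop the index $j$.

First let $\cF=\cF_*$. Pick's formula gives
\[
    2\area(P)+\beta(P)\geq m^2+m.
\]
Since $2\area(P)\leq w_\ell(P)^2<m^2$, we get $\beta(P)>m$. Since $\beta(P)=O(m)$, we also get the bound on the area.

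Now let $\cF=\cF_G$, and let $f$ define the corresponding curve. We may assume $m\geq2$, so that $P$ is two-dimensional. Take the closure of the curve in a smooth toric surface whose fan refines the normal fan of $P$. Its arithmetic genus is the number of interior lattice points of $P$, and its intersection number with the boundary is $\beta(P)$. The point of multiplicity $m$ forces the arithmetic genus to be at least $m(m-1)/2$. By Pick's formula, $2\area(P)\geq m^2-m$.

Consider $x$ and $y$ on the normalization. They have degree $O(m)$, and their zeros and poles form a set of at most $\beta(P)$ points. They are nonconstant and multiplicatively independent, since otherwise the curve would be a translate of a subtorus and hence smooth. The sum in Theorem~\ref{thm:CZ} is the sum of the multiplicities of the branches at $e$, which is $m$. Therefore
\[
    m^3\leq O(m^2)\,\bigl(2G-2+\beta(P)\bigr),
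\]
and $\beta(P)\geq\kappa m$ for some $\kappa>0$ and all large $m$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:gap}]
We regard $\cG$ as a quadric in the space of $2\times2$ matrices. The function $\ell\mapsto w_\ell(P)$ is the maximum of finitely many linear functions with integer coefficients, and it is linear near every totally irrational point. In particular $\partial U_{P,m}$ is null. The first assertion now follows from Proposition~\ref{prop:finite}.

For the second, let $u=(0,1)$. On the open set where $\ell_2(u)<0$ and $\ell_3(u)<0$, we have $w_\ell(1-y)=\ell_1(u)$. The section of $\cG$ by the hyperplane $\ell_1(u)=1$ is an irreducible quadric surface, and lies in no other affine hyperplane. So we can choose a point $\ell^0$ on it, with $\ell^0_2(u),\ell^0_3(u)<0$, such that every affine function with rational coefficients vanishing at $\ell^0$ is a multiple of $\ell_1(u)-1$. This point is totally irrational and lies on $\partial U_{1-y}$.

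Diamonds are open and disjoint, so $\ell^0$ lies in no diamond. Hence $\ell^0\notin U_G$. Also $\ell^0\notin U_*$. Otherwise linear algebra would give a nonzero $\varphi$ with $w_{\ell^0}(\varphi)<m(\varphi)$, and $\ell^0$ would lie in the diamond of an irreducible factor of $\varphi$.

Let $(P,m)$ be one of the finitely many pairs given by Proposition~\ref{prop:finite} at $\ell^0$. Near $\ell^0$, the function $w_\ell(P)-m$ is affine with integer coefficients, and it is nonnegative at $\ell^0$. If it vanishes there, then comparing constant terms shows that it equals $m(\ell_1(u)-1)$. In either case it is positive at all $\ell$ near $\ell^0$ with $\ell_1(u)>1$. These points form a nonempty open set disjoint from $U_G$ and $U_*$.
\end{proof}

\section{Binomials}
Let $\cL_1\subset\cL$ be the image of $U_{1-y}$. It consists of the lattices having a primitive vector $u$ with $|\ell_i(u)|<1$ for all $i$. These inequalities define a hexagon of area $3$, and $u$ is unique up to sign because diamonds are disjoint. By Siegel's formula \cite{Sie}, the mean number of primitive lattice vectors in a plane region is its area divided by $\zeta(2)$. Hence
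\begin{equation}\label{eq:siegel}
    \mu(\cL_1)=\frac{3}{2\zeta(2)}=\frac9{\pi^2}.
\end{equation}
In this section we estimate how this measure is divided between split and non-split shapes. For $1/2\leq t\leq1$, put
\[
    F(t)\coloneqq4t-2-2\log(2t)-(\log(2t))^2.
\]
\begin{proposition}\label{prop:binomial}
There are open sets $O_+,O_-\subset\cL_1$ with
\[
    \mu(O_+)\geq\frac9{\pi^2}\left(\frac45-F\Bigl(\frac45\Bigr)-\frac1{300}\right),\qquad\mu(O_-)=\frac9{\pi^2}\,F(1),
\]
such that every rational point of $O_+$ is split and no rational point of $O_-$ is split.
\end{proposition}

\subsection{Coordinates}
We discard the null set of $\ell\in U_{1-y}$ for which $\Delta_\ell$ has a vertical side. Write the slopes of the three sides as $-r<s<l$. After replacing $\ell$ by $-\ell$ if necessary, the triangle circumscribed about the Newton segment of $1-y$ is
\[
    \Delta=\{(\xi,\eta):\ s\xi\leq\eta,\quad\eta\leq1-r\xi,\quad\eta\leq1+l\xi\}.
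\]
Its vertices are $(0,1)$, $(p,sp)$ and $(-q,-sq)$, where
\[
    p=\frac1{r+s},\qquad q=\frac1{l-s}.
\]
Since $w_\ell(1-y)^2=2\area(\Delta)=p+q$, the diamond is given by $p+q<1$. An integral shear adds the same integer to all three slopes. Discarding another null set, we may assume $0<s<1$.

The group $\SL_2(\RR)/\{\pm1\}$ acts simply transitively on cyclically ordered triples of slopes. It preserves the measure $dz_1\,dz_2\,dz_3/\prod_{i<j}|z_i-z_j|$, which is therefore a Haar measure. Changing variables, we find that the law of $(p,q,s)$ under $\mu$ conditioned on $\cL_1$ is
\begin{equation}\label{eq:law}
    \frac{dp\,dq\,ds}{p+q},\qquad p,q>0,\quad p+q<1,\quad0<s<1.
\end{equation}
This measure has total mass $1$, and under it $p+q$ is uniform on $(0,1)$. The reflection $(\xi,\eta)\mapsto(-\xi,\eta-\xi)$ replaces $(p,q,s)$ by $(q,p,1-s)$ and $r$ by $l-1$. It preserves both \eqref{eq:law} and the property of being split.

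\subsection{Two conditions}
In the next two lemmas $\ell$ is rational and normalized as above.
\begin{lemma}\label{lem:GK}
If $r<1$ or $l<2$, then $\ell$ is not split.
\end{lemma}
\begin{proof}
By symmetry we may assume $r<1$. Since $r+s>1$, we have $0<r<1$. Suppose that a curve is disjoint from $C$. Its class is proportional to $H-wE$, so it is defined by a Laurent polynomial $\varphi$ prime to $1-y$. Replace $\varphi$ by a power times a monomial. We may then assume that its circumscribed triangle is $k\Delta$, that this triangle has integer vertices, and that $m(\varphi)=h\coloneqq k(p+q)$.

The nonzero Laurent polynomial $\varphi(x,1)$ has exponents in an interval of length $h$, and it is divisible by $(x-1)^h$. So it is a monomial times $(x-1)^h$. In particular the left and right vertices of $k\Delta$ both occur in $\varphi$. After division by a monomial,
\[
    \varphi=x^h+\varphi_{h-1}(y)x^{h-1}+\dots+\varphi_1(y)x+(-1)^hy^{-sh}.
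\]
The exponents of $\varphi_{h-1}$ lie in $[-s,r]$, so $\varphi_{h-1}$ is constant. Thus $\partial_y\varphi(x,1)$ has degree at most $h-2$. It is divisible by $(x-1)^{h-1}$, and hence is zero. But its constant term is $\pm sh\neq0$, a contradiction.
\end{proof}

Put $e_i=\lfloor ri\rfloor+\lfloor si\rfloor$ and $e'_j=\lfloor lj\rfloor+\lfloor-sj\rfloor$ for $i,j\geq0$.
\begin{lemma}\label{lem:columns}
If $\ell$ is not split, then there are integers $i,j\geq0$ with $e_i\leq i+j-1$ and $e'_j\leq i+j-1$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:criterion}, $\Omega_\ell\neq0$. By \eqref{eq:regular}, there are $n\geq1$ and a Laurent polynomial $\varphi$, prime to $1-y$, with exponents in the interior of $n\Delta$ and $m(\varphi)\geq n-1$. The interior of $\Delta$ has no lattice point, so $n\geq2$.

Let $[-j,i]$ be the smallest interval that contains $0$ and all exponents of $x$ in $\varphi$. Since $\varphi(x,1)$ is nonzero and divisible by $(x-1)^{n-1}$, we have $i+j\geq n-1$. The interior of $n\Delta$ contains lattice points on both lines $\xi=i$ and $\xi=-j$. Their numbers are $n-1-e_i$ and $n-1-e'_j$. Hence $e_i,e'_j\leq n-2\leq i+j-1$.
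\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:binomial}]
Let $O_-$ be the set where $r<1$ or $l<2$. By Lemma~\ref{lem:GK} it contains no split point. The condition $r<1$ means $s>1/p-1$ and forces $p>1/2$. Likewise $l<2$ forces $q>1/2$, so the two conditions are exclusive. The mass of $O_-\cap\{p+q<t\}$ under \eqref{eq:law} is therefore
\[
    2\int_{1/2}^t\Bigl(2-\frac1p\Bigr)\log\frac tp\,dp=F(t).
\]
Taking $t=1$ and using \eqref{eq:siegel} gives $\mu(O_-)$.

Now suppose that $p+q<4/5$, $r>1$, $l>2$, and that $\ell$ is rational and not split. Take $i,j$ from Lemma~\ref{lem:columns} and put $d=i+j$. We have $e_i\geq ie_1\geq i$ and $e'_j\geq je'_1\geq j$, so $i,j\geq1$. From $e_i>i/p-2$ and $e'_j>j/q-2$ we get
\[
    p>\frac i{d+1},\qquad q>\frac j{d+1}.
\]
Hence $d\leq3$. If $d=2$, then $r<2$ and $l<3$. This gives $1/p+1/q<5$ and so $p+q>4/5$, which is excluded. Thus $(i,j)$ is $(2,1)$ or $(1,2)$, and $(p,q)$ lies in one of the two triangles
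\[
    p\geq i/4,\qquad q\geq j/4,\qquad p+q\leq4/5.
\]
Each has area $1/800$, and the density in \eqref{eq:law} is at most $4/3$ on it. Their total mass is at most $1/300$. We take for $O_+$ the set where $p+q<4/5$, $r>1$, $l>2$, and $(p,q)$ lies in neither triangle.
\end{proof}

\section{Statistics}
\begin{proof}[Proof of Theorem~\ref{thm:proportions}]
By Theorem~\ref{thm:cutkosky} and Proposition~\ref{prop:binomial}, the triples with shape in $O_+$ are Noetherian and those with shape in $O_-$ are not. We have $F(4/5)<0.0391$ and $9/\pi^2>0.9118$, so $\mu(O_+)>0.69$. Also $F(1)=2-2\log2-(\log2)^2$. Corollary~\ref{cor:equi} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:densities}]
Let $A_1$ be the set of points of $U_G$ having a neighbourhood in which every rational point is split. Let $A_2$ be the set of points of $U_G$ having a neighbourhood in which no rational point is split. Let $A_3$ be the complement of the closure of $U_G$. These three sets are open, disjoint and $\SL_2(\ZZ)$-invariant, and we regard them as subsets of $\cL$.

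The set $U_G$ is a countable union of diamonds. By Corollary~\ref{cor:stability} and Proposition~\ref{prop:gap},
\[
    \mu(A_1)+\mu(A_2)+\mu(A_3)=1.
\]
By Theorem~\ref{thm:cutkosky}, a triple with shape in $A_k$ belongs to the $k$-th set of the theorem. By Corollary~\ref{cor:equi}, that set has lower density at least $\mu(A_k)$. The three sets are disjoint and these lower bounds add up to $1$, so the $k$-th set has density exactly $\mu(A_k)$.

The curve $y=1$ has genus $0$. Hence $O_+\subset A_1$ and $O_-\subset A_2$, and $\mu(A_3)\leq1-9/\pi^2$ by \eqref{eq:siegel}. Finally, $A_3$ is nonempty by Proposition~\ref{prop:gap}, so $\mu(A_3)>0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:count}]
By Proposition~\ref{prop:gap} and Corollary~\ref{cor:equi}, the density exists, equals the measure of the image of $U_*$, and is less than $1$. A primitive segment with $m=1$ belongs to $\cF_*$, so this image contains $\cL_1$.
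\end{proof}

\begin{example}
The triple $(7,15,26)$, found in \cite{GK}, has the negative curve $x_3^2=x_1x_2^3$. Here $(r,s,l)=(2/3,1/2,8)$ and $p+q=104/105$. Its shape lies in $O_-$, so every triple with a sufficiently close shape is non-Noetherian.
\end{example}

\begin{example}
The polynomial $f=1-3xy+x^2y+xy^2$ defines a rational curve with $m(f)=2$. Its Newton polygon is a triangle of area $3/2$. If $\Delta_\ell$ is homothetic to this triangle, then $w_\ell(f)=\sqrt3<2$. So $U_f$ is nonempty, and $f$ defines the negative curve of a positive proportion of triples. In particular, the third density in Theorem~\ref{thm:densities} is strictly less than $1-9/\pi^2$.
\end{example}

\end{document}
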